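# A short computer-free proof that $H^4(\mathrm{Co}_0;\mathbb Z)=\mathbb Z/24$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd and Treumann computed $H^4(\mathrm{Co}_0;\mathbb Z)$ using machine calculations of the cohomology of Mathieu groups. We prove their full theorem by hand, assuming no higher cohomology of any sporadic group. The main step shows that the group is cyclic. It reduces to two small first cohomology groups, one for $A_6$ and one for $W(E_6)$.

## 1. Introduction

Let $\Lambda$ be the Leech lattice, let $G=\mathrm{Co}_0$ be its isometry group, and let $\mathrm{Co}_1=G/\{\pm1\}$.

**Theorem** (Johnson-Freyd–Treumann [JT]). *The group $H^4(G;\mathbb Z)$ is cyclic of order $24$, generated by $\frac{p_1}{2}(\Lambda\otimes\mathbb R)$. Moreover:*

1. *The class $c_2(\Lambda\otimes\mathbb C)$ generates the subgroup of index $2$.*
2. *Restriction is injective to a subgroup $\mathrm{CSD}\cong\mathbb Z/3\times Q_{16}$, where $Q_{16}=2D_8$ is the generalized quaternion group of order $16$.*

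**Previous work.** The primes $p\ge5$ were first treated by Thomas [T]. The only proof of the whole theorem that I know is the original one. Its main work is an upper bound, obtained by computing the 2-part of $H^4(2^{12}{:}M_{24};\mathbb Z)$ and the 3-part of $H^4(3^6{:}2M_{12};\mathbb Z)$. It uses:

- $H^4(M_{24};\mathbb Z)$, computed by machine in [DE] and again, with less machine help, in [JT];
- the 3-part of $H^4(M_{12};\mathbb Z)$ and the Schur multiplier of $\mathrm{Co}_1$;
- machine calculations of the cohomology of $M_{24}$ and $2M_{12}$ in modules of dimensions $12$, $66$, $220$ and $15$;
- a machine search in $3^6{:}2M_{12}$.

**What is new.** We remove all of these inputs by proving the following directly.

**Proposition A.** *For $p=2$ and $p=3$, we have $\dim H^3(G;\mathbb F_p)\le 1$.*

Three things make the proof simpler.

- We only need $H^4(G;\mathbb Z)$ to be cyclic, since characteristic classes then give its order. So we work over a field and meet no extension problems.
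- One general lemma about centralizers forces degree 3 classes to vanish on a large subgroup.
- We use $p$-local subgroups in which elements of order prime to $p$ kill most of the low-degree cohomology. The groups left acting are $2\times S_6$ and $W(E_6)$, rather than Mathieu groups.

The short arguments for $p\ge5$ and for the lower bound follow [JT], and are proved again here.

## 2. Standard facts

Restriction to a subgroup of index prime to $p$ is injective on $p$-primary cohomology. For odd $p$, the groups $G$ and $\mathrm{Co}_1$ have the same $p$-primary cohomology. Besides textbook material, we quote the following facts. The first five are pure group theory.

**(F1) Codes** [CS, Ch. 11]. The hexacode $Y\subset\mathbb F_4^6$ has dimension 3 and weights $0,4,6$. Any three of the coordinates $x_1,\dots,x_6$ are independent on $Y$, and every 4-set is the support of a word. The group $X$ of semilinear monomial automorphisms of $Y$ maps onto $S_6$, with kernel the scalars $\langle\omega\rangle$. The linear automorphisms form the preimage $X^+$ of $A_6$.

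View $\Omega=\{1,\dots,6\}\times\mathbb F_4$ as six columns, with top row labelled $0$. A subset lies in the Golay code $\mathcal C$ when every column has the parity of the top row and the six column sums form a word of $Y$. The group $X$ and the translations $t_a$ ($a\in Y$) generate the sextet stabilizer $2^6{:}3{\cdot}S_6\subset M_{24}$. The nonzero elements of the dual $\mathcal C^*$ correspond to the sets of size $1,2,3$ and the sextets.

**(F2) Generators** [CS, Ch. 10]. We have $|G|=2^{22}3^95^47^2\cdot11\cdot13\cdot23$. The group $G\subset O(\mathbb R^\Omega)$ contains $\mathcal C\rtimes M_{24}$ with odd index, where $\mathcal C$ acts by sign changes. It also contains Conway's element $\epsilon_1\eta$. Here $\epsilon_n$ negates column $n$, and $\eta$ acts on each column as the reflection with root $(1,1,1,1)$.

**(F3) Involutions** [CS, Ch. 10, §3.7]. Every involution of $G$ is conjugate to some $s\in\mathcal C$. The stabilizer $M_s\subset M_{24}$ is $M_{24}$, $2^4{:}A_8$ or $M_{12}$. These groups are perfect, with orbits $24$, $8+16$ and $12+12$. The group $\mathcal C\rtimes M_s$ has odd index in $C_G(s)$: in the first two cases it has odd index in $G$, and in the third it equals $C_G(s)$.

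**(F4) Elements of order 3** [ATLAS, W]. The four classes 3A–3D of $\mathrm{Co}_1$ have centralizers
$$3{\cdot}\mathrm{Suz},\qquad 3^2{\cdot}U_4(3).2,\qquad 3^{1+4}{:}\mathrm{Sp}_4(3),\qquad 3\times A_9.$$
The first three have no quotient of order 3. The normalizer of a 3C subgroup is $3^{1+4}{:}\mathrm{GSp}_4(3)$, with the natural action, and $\mathrm{GSp}_4(3)/\{\pm1\}\cong W(E_6)$. A 3D element lifts to $d\in G$ of order 3 and trace $0$. Its centralizer is $\langle d\rangle\times 2{\cdot}A_9$, where the nonsplit cover $2{\cdot}A_9$ has centre $\{\pm1\}$.

**(F5) Larger primes** [ATLAS, W]. In $\mathrm{Co}_1$, every element of prime order $p\ge5$ is conjugate to its square. For $p\ge7$ the Sylow subgroups are elementary abelian of rank at most 2. There is a subgroup $5^3{:}(4\times A_5)$ in which the factor $4$ acts as the scalars $\mathbb F_5^\times$.

**(F6) Wreath products** [Q, §3]. The mod 2 cohomology of $\mathbb Z/2\wr S_n$ is detected on elementary abelian 2-subgroups.

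## 3. Two general lemmas

**Lemma 1.** *Let $F$ be a finite group and $x\in H^3(F;\mathbb F_p)$. Call an element $g$ of order $p$* good *if $C_F(g)$ has no quotient of order $p$.*

(a) *If $p$ is odd and $g$ is good, then $x$ vanishes on $\langle g\rangle$.*

(b) *If $p=2$ and every involution is good, then $x$ vanishes on every elementary abelian 2-subgroup.*

*Proof.* Pull $x$ back along the multiplication map $\langle g\rangle\times C_F(g)\to F$. If $g$ is good, then $H^1(C_F(g);\mathbb F_p)=0$, so the Künneth component in $H^2\otimes H^1$ is zero.

(a) Write $x|_{\langle g\rangle}=\kappa\,ab$, where $\kappa\in\mathbb F_p$, the class $a$ generates $H^1$, and $b$ is its Bockstein. On $\langle g\rangle\times\langle g\rangle$ the pullback is $\kappa(a_1+a_2)(b_1+b_2)$. Its $H^2\otimes H^1$ component is $\kappa\,b_1a_2$, so $\kappa=0$.

(b) The restriction of $x$ to an elementary abelian subgroup $E$ is a cubic form $f(v_1,\dots,v_r)$. For $1\ne g\in E$, the pullback to $\langle g\rangle\times E$ is $f(ag+v)$. Its $H^2\otimes H^1$ component is
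$$a^2\sum_j(\partial_jf)(g)\,v_j.$$
So each quadratic form $\partial_jf$ vanishes at every point of $E$, and is therefore zero. By Euler's identity, $f=3f=\sum_j v_j\,\partial_jf=0$. ∎

The next lemma is known. The proof is the first step of Boyd's calculation of $H_3$ of Coxeter groups [B].

**Lemma 2.** *Let $W$ be $S_n$ or $W(E_6)$.*

(a) *$12\,H^4(W;\mathbb Z)=0$.*

(b) *$H^3(W;\mathbb F_3)$ is detected on the subgroups $\langle st\rangle$, where $s,t$ are adjacent simple reflections.*

*Proof.* The permutohedron of $W$ is a convex polytope with one orbit of $m$-faces for each set $I$ of $m$ simple reflections. The stabilizer $W_I$ acts on the orientation by the sign. This gives a spectral sequence
$$E^1_{m,q}=\bigoplus_{|I|=m}H_q(W_I;k^{\mathrm{sgn}})\ \Longrightarrow\ H_{m+q}(W;k),$$
natural for inclusions of standard parabolic subgroups.

(a) For $k=\mathbb Z$, the terms of total degree 3 with $m=0,1,2,3$ are
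$$0,\qquad \bigoplus_s H_3(\langle s\rangle),\qquad \bigoplus_{\{s,t\}}\mathbb Z/m_{st},\qquad \bigoplus\mathbb Z/2,$$
where $m_{st}\in\{2,3\}$ is the order of $st$. All reflections are conjugate, so $12H_3(W)$ lies in the image of a single $H_3(\langle s\rangle)$. The map $\mathrm{sgn}_*\colon H_3(W)\to H_3(\mathbb Z/2)$ is injective on that image and kills $12H_3(W)$. Hence $12H_3(W)=0$, and $H^4(W;\mathbb Z)$ is dual to $H_3(W)$.

(b) For $k=\mathbb F_3$, the only nonzero terms of total degree 3 have $W_I\cong S_3$, and each equals $H_3(W_I;\mathbb F_3)$. By naturality the images of these groups span $H_3(W;\mathbb F_3)$. Now dualize and pass to the Sylow 3-subgroups of the $W_I$. ∎

## 4. The prime 2

In this section coefficients are $\mathbb F_2$ unless shown. We construct subgroups $J\subset P\subset G$, with $P$ of odd index. We then show that $H^3(G)$ vanishes on $J$, and that the kernel of $H^3(P)\to H^3(J)$ has dimension at most 1.

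### 4.1. The sextet subgroup

The group $P$ will be the well-known subgroup $2^{5+12}.(S_3\times3{\cdot}S_6)$. We derive the structure we need from (F1) and (F2).

Identify each column of $\mathbb R^\Omega$ with the quaternions, writing its basis $e_0,e_1,e_\omega,e_{\bar\omega}$ as $1,i,j,k$. A formula in a quaternion $v$ is applied to all six columns. Let $w=-(1+i+j+k)/2$, which has order 3. Let $Z\cong2^5$ be the group of products of an even number of the $\epsilon_n$.

**The group $J$.** Put $\tau(v)=-\bar v$, which negates the top row. The elements $\sigma_n=\epsilon_n\tau$ lie in $\mathcal C$. They form a basis of a group $\Sigma\cong2^6$, whose even-weight subgroup is $Z$.

Since $\eta(v)=-w\bar vw$, the group $G$ contains
$$\rho=(\epsilon_1\eta)\sigma_1=\eta\tau\colon\ v\mapsto wvw.$$
The scalar $\omega\in X$ acts as $v\mapsto wvw^{-1}$. So $T=\langle\rho,\omega\rangle\cong3^2$ is generated by left and right multiplication by $w$.

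Each $\sigma_n$ inverts $\rho$. The group $X$ commutes with $\tau$ and $\eta$ and permutes the $\sigma_n$. Hence $T$ is normal in $J=\langle\rho\rangle\rtimes(\Sigma\rtimes X)$, and
$$J/T\cong\Sigma\rtimes S_6=\mathbb Z/2\wr S_6.\tag{1}$$

**The group $Q$.** For $b\in Y$, let $s_b$ negate $e_{\omega b_n}$ and $e_{\bar\omega b_n}$ in each column with $b_n\neq0$. Then $s_b\in\mathcal C$ and $s_bs_{b'}=s_{b+b'}$.

The commutator $[t_a,s_b]$ negates exactly those columns where $a_n$ and $b_n$ are distinct and nonzero. It lies in $\mathcal C$, hence in $Z$. Taking $b=\omega a$ gives every 4-set of columns, and these generate $Z$. So $Q=\{z\,t_as_b : z\in Z,\ a,b\in Y\}$ is a group, and
$$Z=[Q,Q]\text{ is central in }Q,\qquad V:=Q/Z\cong Y\oplus Y.\tag{2}$$

Put $\ell_a=t_as_{\omega a}$ and $r_a=t_as_{\bar\omega a}$. On column $n$ these are left and right multiplication by $e_{a_n}$. Indeed, if $a_n=1$ they send $(1,i,j,k)$ to $(i,-1,k,-j)$ and $(i,-1,-k,j)$ respectively. The other nonzero values of $a_n$ follow by conjugating with $\omega$.

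The images of the $\ell_a$ and the $r_a$ give a decomposition $V=Y_\ell\oplus Y_r$ into two copies of $Y$. Conjugation acts as follows.

- Left multiplication by $w$ sends $\ell_a$ to $\ell_{\omega a}$ and fixes $r_a$.
- Right multiplication by $w$ sends $r_a$ to $r_{\bar\omega a}$ and fixes $\ell_a$.
- Each $\sigma_n$ interchanges $\ell_a$ and $r_a^{-1}$.
- Each $g\in X$ sends $t_a$ to $t_{ga}$ and $s_b$ to $s_{gb}$. So $X^+$ acts in the natural way on $Y_\ell$ and on $Y_r$.

Thus $J$ normalizes $Q$ and $Z$. Put $P=QJ$. We have $[Q\cap J,T]\subset Q\cap T=1$ and $V^T=0$, so $Q\cap J=Z$. Therefore
$$P/Z=V\rtimes(J/Z),\qquad \Gamma:=P/QT=J/ZT=\langle\sigma\rangle\times S_6,$$
where $\sigma$ is the common image of the $\sigma_n$. The 2-part of $|P|$ is $2^{12}\cdot2^{10}$, so $P$ has odd index in $G$.

### 4.2. Forms on the hexacode

Let $B_q=H^q(Y)^{\langle\omega\rangle}$, which is an $A_6$-module. Let $U$ and $\bar U$ be the spaces of $\mathbb F_4$-linear and antilinear forms on $Y$. Then $H^*(Y)\otimes\mathbb F_4=\mathrm{Sym}(U\oplus\bar U)$, and $\omega$ acts on $U$ and $\bar U$ by inverse scalars. Hence
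$$B_1=0,\qquad B_2\otimes\mathbb F_4=U\otimes\bar U,\qquad B_3\otimes\mathbb F_4=\mathrm{Sym}^3U\oplus\mathrm{Sym}^3\bar U.$$
In particular, $B_2$ is the 9-dimensional space of Hermitian forms on $Y$.

**Lemma 3.**

(a) *$B_2^{A_6}=0$ and $\dim\mathrm{Hom}_{A_6}(Z,B_2)\le1$.*

(b) *$\dim H^1(A_6;B_2)\le1$.*

(c) *$B_3^{A_6}=0$.*

*Proof.* Let $B'\subset B_2$ be spanned by the forms $h_n=x_n\bar x_n$. The supports of hexacode words span the even-weight code, so the only relation is $\sum h_n=0$. Thus $B'\cong\mathbb F_2^6/\langle(1,\dots,1)\rangle$, the module of subsets of $\{1,\dots,6\}$ up to complement.

Lift the 3-cycle $(123)$ to $X^+$. The lift is diagonal in the basis $x_4,x_5,x_6$ of $U$, and it is not scalar. It has determinant 1, because the determinant factors through the perfect group $A_6$. So its eigenvalues are $1,\omega,\bar\omega$, and
$$B_2^{(123)}=\langle h_4,h_5,h_6\rangle\subset B'.\tag{3}$$

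(a) By (3), $B_2^{A_6}=(B')^{A_6}=0$. The module $Z$ is generated by $\epsilon_5\epsilon_6$. Its image under an $A_6$-homomorphism is fixed by the stabilizer of $\{5,6\}$. By (3) that image lies in $B'$, so it is $0$ or $h_5+h_6$.

(b) By Shapiro's lemma, $0\to\mathbb F_2\to\mathbb F_2^6\to B'\to0$ gives an exact sequence
$$0=H^1(A_5)\to H^1(A_6;B')\to H^2(A_6)\to H^2(A_5).$$
The last map is injective, since the unique nonsplit double cover $\mathrm{SL}_2(9)$ of $A_6$ restricts to $\mathrm{SL}_2(5)$. So $H^1(A_6;B')=0$. The even-weight submodule $B'_0\subset B'$ has codimension 1, and hence $\dim H^1(A_6;B_0')\le1$.

By (3), the 3-cycle fixes no nonzero vector of the 4-dimensional module $B_2/B'$. So this module has no trivial composition factor. The only nontrivial irreducible $\mathbb F_2A_6$-modules of dimension at most 4 are $B'_0$ and its twist by an outer automorphism. Hence $\dim H^1(A_6;B_2/B')\le1$, and (b) follows.

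(c) Let $f\in\mathrm{Sym}^3U$ be invariant. For each $n$, choose an element of order 5 in $X^+$ that fixes $x_n$. It acts nontrivially on the $\mathbb F_4$-plane $U/\langle x_n\rangle$, so its eigenvalues there are $\zeta^{\pm1}$ with $\zeta$ of order 5. On $\mathrm{Sym}^3(U/\langle x_n\rangle)$ its eigenvalues are $\zeta^{\pm1},\zeta^{\pm3}$, none of which is 1. So $x_n$ divides $f$. A cubic divisible by six pairwise non-proportional linear forms is zero. The same argument applies to $\bar U$. ∎

### 4.3. Proof of Proposition A for $p=2$

**Step 1: $H^3(G)$ vanishes on $J$.** Let $s\in\mathcal C$ be an involution. The group $M_s$ has no orbit of length at most 3. It fixes no sextet, since its order is divisible by 7 or 11. So it fixes no nonzero element of $\mathcal C^*$. As $M_s$ is perfect, $\mathcal C\rtimes M_s$ has no quotient of order 2.

By (F3), every involution of $G$ is therefore good. By Lemma 1(b), every class in $H^3(G)$ vanishes on all elementary abelian 2-subgroups. Since $|T|$ is odd, (1) and (F6) show that it vanishes on $J$.

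**Step 2: $\dim H^3(P,J)\le2$.** Here $H^*(P,J)$ is the cohomology of the pair $(BP,BJ)$. Write $\bar P=P/Z$ and $\bar J=J/Z$, and put $N_q=H^q(V)^T$.

The two factors of $T$ act as scalars on $Y_\ell$ and $Y_r$ separately. Since $B_1=0$, the Künneth formula gives $N_1=0$ and $N_q=B_q\oplus B_q$ for $q=2,3$. The element $\sigma$ swaps the two summands. So, as a module for the normal subgroup $\langle\sigma\rangle\times A_6$ of $\Gamma$, the module $N_q$ is induced from the $A_6$-module $B_q$. Lemma 3 and Shapiro's lemma give
$$N_3^\Gamma=0,\qquad \dim(N_2\otimes Z^*)^\Gamma\le1,\qquad \dim H^1(\Gamma;N_2)\le1.\tag{4}$$
The last bound also uses inflation–restriction and $B_2^{A_6}=0$.

Let $M$ be an $\mathbb F_2\Gamma$-module. The pair $(B\bar P,B\bar J)$ fibres over $B\Gamma$ with fibre $(B(V\rtimes T),BT)$. Its spectral sequence converges to $H^*(\bar P,\bar J;M)$. It has $E_2^{m,0}=0$, and $E_2^{m,q}=H^m(\Gamma;N_q\otimes M)$ for $q>0$. So $H^m(\bar P,\bar J;M)=0$ for $m\le1$, and (4) gives
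$$\dim H^2(\bar P,\bar J;Z^*)\le1,\qquad \dim H^3(\bar P,\bar J;\mathbb F_2)\le1.$$
These two groups are the only possibly nonzero terms of total degree 3 in the spectral sequence
$$H^m(\bar P,\bar J;H^q(Z))\Longrightarrow H^{m+q}(P,J).$$
This proves Step 2.

**Step 3: $H^2(P)\to H^2(J)$ is not surjective.** In any double cover of $Q$, taking the commutator with a lift of $z\in Z$ defines a homomorphism $Q\to\{\pm1\}$. By (2) it is trivial on $Z$, so the preimage of $Z$ is abelian.

On the other hand, pull back $\mathrm{Pin}(6)\to O(6)$ along $J\to\mathbb Z/2\wr S_6\subset O(6)$. The lifts of $\sigma_1\sigma_2$ and $\sigma_2\sigma_3$ anticommute, and both elements lie in $Z$. So this double cover of $J$ does not extend to $P$.

**Conclusion.** Consider the exact sequence
$$H^2(P)\to H^2(J)\to H^3(P,J)\to H^3(P)\to H^3(J).$$
By Steps 2 and 3, the kernel of the last map has dimension at most $2-1=1$. By Step 1, and because $P$ has odd index, $H^3(G)$ embeds in that kernel. ∎

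## 5. The odd primes

### 5.1. Proof of Proposition A for $p=3$

Coefficients are now $\mathbb F_3$. Let $E=3^{1+4}$ and $L=\mathrm{GSp}_4(3)$. By (F4), $E\rtimes L$ is a subgroup of $\mathrm{Co}_1$, and its index is prime to 3. Let $\iota=-1\in L$, and put
$$V=E/Z(E),\qquad K=E\rtimes\langle\iota\rangle,\qquad W=(E\rtimes L)/K\cong W(E_6).$$

The element $\iota$ acts trivially on $Z(E)$. The class $\theta$ of the central extension $E\to V$ therefore lies in $H^2(V)^\iota=\wedge^2V^*$, and it is the symplectic form. Put $R=\wedge^2V^*/\langle\theta\rangle$, which has dimension 5. Since $\theta^2\ne0$,
$$V^*\otimes V^*=\mathrm{Sym}^2V^*\oplus\langle\theta\rangle\oplus R_0,\qquad R_0=\{y\in\wedge^2V^*:y\,\theta=0\}\cong R.$$
By Schur's lemma the $\mathrm{Sp}_4(3)$-invariants of $V^*\otimes V^*$ form a line. So $\mathrm{Sym}^2V^*$ and $R$ have no nonzero invariants.

**Step 1: $H^1(K)=0$, $H^2(K)=R$ and $H^3(K)^W=0$.** Let $a$ and its Bockstein $b=\beta a$ generate $H^*(Z(E))$. The $\iota$-invariant part of the spectral sequence of $Z(E)\to E\to V$ converges to $H^*(K)$. Its $E_2$-terms are as follows.

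| Total degree | Terms |
|---|---|
| 1 | $\langle a\rangle$ |
| 2 | $\wedge^2V^*,\quad\langle b\rangle$ |
| 3 | $V^*\otimes\beta V^*,\quad\wedge^2V^*\cdot a,\quad\langle ab\rangle$ |

Up to sign, $d_2a=\theta$, $d_2b=0$ and $d_3b=\beta\theta\neq0$. This gives $H^1(K)$ and $H^2(K)$. In degree 3 we have $d_2(ab)=\theta b\ne0$. What survives is at most
$$(V^*\otimes\beta V^*)/\langle\beta\theta\rangle\cong\mathrm{Sym}^2V^*\oplus R\qquad\text{and}\qquad R_0\cdot a.$$
Neither has nonzero $\mathrm{Sp}_4(3)$-invariants.

**Step 2: $\dim H^1(W;R)\le1$.** A reflection $s\in W$ centralizes a copy of $S_6$. So a lift $\tilde s\in L$ commutes with an element of order 5. That element acts irreducibly on $V$, so $\tilde s$ lies in a field $\mathbb F_{81}\subset\mathrm{End}(V)$. As $\tilde s\ne\pm1$ and $\tilde s^2=\pm1$, we get $\tilde s^2=-1$.

Each square root of $-1$ is then a double eigenvalue of $\tilde s$ on $V$. So the eigenvalues of $s$ on $\wedge^2V^*$ are $-1,-1,1,1,1,1$. Also $s\theta=-\theta$, because $s$ lies outside $[W,W]=\mathrm{PSp}_4(3)$. Hence the $(-1)$-eigenspace of $s$ on $R$ is a line.

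A cocycle $f\colon W\to R$ satisfies $(1+s)f(s)=f(s^2)=0$, so $f(s)$ lies on that line. Six reflections generate $W$, so the space of cocycles has dimension at most 6. The coboundaries have dimension 5, since $R^W=0$.

**Step 3: $H^3(\mathrm{Co}_1)$ vanishes on $L$.** We have $H^*(L)=H^*(W)$. By Lemmas 1(a) and 2(b), it suffices to show that $g$ is good in $\mathrm{Co}_1$, where $g\in L$ is the lift of order 3 of a product of adjacent simple reflections.

The orthogonal complement of an $A_2$ in $E_6$ has type $A_2A_2$, so $3^3$ divides $|C_L(g)|$. Since $(g-1)^3=0$ on the 4-dimensional space $V$, we have $\dim V^g\ge2$. Each coset of $Z(E)$ contains exactly one element inverted by $\iota$. As $g$ commutes with $\iota$, it centralizes the preimage of $V^g$ in $E$, which has order at least $3^3$.

So $3^6$ divides $|C_{\mathrm{Co}_1}(g)|$. The 3-part of $|3\times A_9|$ is $3^5$, so $g$ is not in class 3D. By (F4), $g$ is good.

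**Conclusion.** By Step 1, the spectral sequence of $K\to E\rtimes L\to W$ gives an exact sequence
$$H^3(W)\to H^3(E\rtimes L)\to H^1(W;R).$$
Restriction to $L$ is injective on the image of $H^3(W)$. So by Step 3, $H^3(\mathrm{Co}_1)$ embeds in $H^1(W;R)$. Step 2 finishes the proof. ∎

### 5.2. The primes $p\ge5$

**Lemma 4.** *The group $H^4(G;\mathbb Z)$ has no $p$-torsion for $p\ge5$.*

*Proof* (after [JT]). We use (F5), and first show that the $p$-part is detected on subgroups of order $p$.

For $p\ge7$, a Sylow subgroup $S$ has $H^4(S;\mathbb Z)=\mathrm{Sym}^2S^*$, and a quadratic form is determined by its restrictions to lines.

For $p=5$, let $S=5^3$. The groups $H^q(S;\mathbb Z)$ for $q=1,2,3,4$ are
$$0,\qquad S^*,\qquad \wedge^2S^*,\qquad \mathrm{Sym}^2S^*\oplus\wedge^3S^*.$$
The scalars $\mathbb F_5^\times$ fix no nonzero vector in any of them. So the 5-part of $H^4(5^3{:}(4\times A_5);\mathbb Z)$ is inflated from $A_5$, and is detected on a subgroup of order 5.

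Finally, an element $g$ of order $p$ is conjugate to $g^2$. So the restriction $y$ of any class to $\langle g\rangle$ satisfies $4y=y$, which gives $y=0$. ∎

## 6. Proof of the Theorem

Write $c=c_2(\Lambda\otimes\mathbb C)$. For each prime $p$ there is an exact sequence
$$0\to H^3(G;\mathbb Z)/p\to H^3(G;\mathbb F_p)\to H^4(G;\mathbb Z)[p]\to0.\tag{5}$$
By Proposition A and Lemma 4, the finite group $H^4(G;\mathbb Z)$ is cyclic, and its order involves only the primes 2 and 3.

**The class $c$ is killed by 12.** This is an instance of a general bound for rational representations [EM], but it is quick to prove here.

Over $\mathcal C\rtimes M_{24}$, consider the permutation representation on the 48 signed basis vectors. It is the sum of $\Lambda\otimes\mathbb C$ and the permutation representation on $\Omega$. By the Whitney formula and Lemma 2(a) for $S_{48}$ and $S_{24}$, the class $12c$ vanishes on this subgroup of odd index.

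On a Sylow 3-subgroup, the Adams operation $\psi^2$ fixes the rational character of $\Lambda$. Since $\psi^2$ multiplies $c_2$ by 4, the class $3c$ vanishes there. Hence $12c=0$.

**The subgroup CSD** (after [JT]). By (F4), the centralizer of $d$ contains $2{\cdot}A_6\cong\mathrm{SL}_2(9)$. A Sylow 2-subgroup of this group is a $Q_{16}$ containing $-1$. Put $\mathrm{CSD}=\langle d\rangle\times Q_{16}$.

Since $d$ has trace 0, the representation $\Lambda\otimes\mathbb C$ is eight copies of the regular representation of $\langle d\rangle$. So $c|_{\langle d\rangle}=-8t^2\ne0$, where $t$ generates $H^2(\langle d\rangle;\mathbb Z)$.

Let $M$ be the 2-dimensional representation given by an embedding $Q_{16}\subset\mathrm{SU}(2)$. Then $H^4(Q_{16};\mathbb Z)\cong\mathbb Z/16$ is generated by $c_2(M)$. A noncentral $g\in Q_{16}$ satisfies $g^2=-1$ or $g^4=-1$. Its characteristic polynomial on $\Lambda$ is therefore a power of $z^2+1$ or of $z^4+1$, so its trace is 0. Comparing characters gives
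$$\Lambda\otimes\mathbb C\,|_{Q_{16}}\cong(\mathrm{Sym}^3M)^{\oplus 6}.$$
The weights of $\mathrm{Sym}^3M$ are $\pm1,\pm3$. Hence $c|_{Q_{16}}=6(1+9)\,c_2(M)$, which has order 4.

Thus both $c$ and $c|_{\mathrm{CSD}}$ have order exactly 12.

**The generator.** We now know that $H^4(G;\mathbb Z)[2]\neq0$. By (5) and Proposition A, $H^3(G;\mathbb Z)$ has odd order. Also $G=C_G(-1)$ has no quotient of order 2, by Step 1 of §4.3. So $H^1(G;\mathbb F_2)=H^2(G;\mathbb F_2)=0$, and $\Lambda\otimes\mathbb R$ lifts uniquely to $\mathrm{Spin}(24)$.

Let $\lambda=\frac{p_1}{2}(\Lambda\otimes\mathbb R)$. It satisfies the standard identities
$$2\lambda=-c,\qquad \lambda\equiv w_4\pmod 2.$$
By the first identity, both $\lambda$ and $\lambda|_{\mathrm{CSD}}$ have order 24.

The class $\lambda$ is not divisible by 3, because it is nonzero on $\langle d\rangle$. It is not divisible by 2 either. Indeed, the sign change on a Golay word of weight 12 has total Stiefel–Whitney class $(1+a)^{12}$, and $\binom{12}{4}=495$ is odd.

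So $\lambda$ generates the cyclic group $H^4(G;\mathbb Z)$, which therefore has order 24. The class $c=-2\lambda$ generates the subgroup of index 2, and restriction to $\mathrm{CSD}$ is injective. ∎

## References

- **[ATLAS]** J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
- **[B]** R. Boyd, *The low-dimensional homology of finite-rank Coxeter groups*, Algebr. Geom. Topol. 20 (2020); arXiv:1811.00400.
- **[CS]** J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
- **[DE]** M. Dutour Sikirić and G. Ellis, *Wythoff polytopes and low-dimensional homology of Mathieu groups*, J. Algebra 322 (2009); arXiv:0812.4291.
- **[EM]** B. Eckmann and G. Mislin, *Chern classes of group representations over a number field*, Compositio Math. 44 (1981), 41–65.
- **[JT]** T. Johnson-Freyd and D. Treumann, *$\mathrm H^4(\mathrm{Co}_0;\mathbf Z)=\mathbf Z/24$*, Int. Math. Res. Not. (2020); arXiv:1707.07587.
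- **[Q]** D. Quillen, *The Adams conjecture*, Topology 10 (1971), 67–80.
- **[T]** C. B. Thomas, *Moonshine and group cohomology*, in *Moonshine: The First Quarter Century and Beyond*, LMS Lecture Note Ser. 372, 2010.
- **[W]** R. A. Wilson, *The maximal subgroups of Conway's group $\mathrm{Co}_1$*, J. Algebra 85 (1983), 144–165.
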